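\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Affine}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}

\title{The exact range of existence of global N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

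\begin{document}

\begin{abstract}
For every excellent Dedekind scheme of characteristic $p$, we determine the least dimension in which Conjecture I of Bosch-L\"utkebohmert-Raynaud fails. Below this dimension, N\'eron models exist even for non-commutative groups. The answer is a ramification invariant of the base. It is always at least $2p-1$, and it is at most $p^{r}-p^{r-1}+1$ for a global base with degree of imperfection $r \ge 2$. Both bounds are attained. We also find all Dedekind schemes of characteristic $p$, excellent or not, over which the conjecture holds. The main tool is a normal form for wound groups killed by $p$, in which local points have only simple poles at almost all places.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $S$ be an irreducible one-dimensional Dedekind scheme whose function field $K$ has characteristic $p>0$. It is assumed excellent unless we say otherwise. By a \emph{N\'eron model} of a smooth $K$-group $G$ we mean a smooth separated $S$-group scheme $\cN$ with generic fiber $G$ such that $\cN(X)=G(X_{K})$ for every smooth $S$-scheme $X$. It need not be quasi-compact, so it is a N\'eron lft-model in the terminology of \cite{BLR90}.

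Call a smooth connected algebraic group over $K$ \emph{wound} if it contains no $\Ga$ over $K^{\sep}$. We do not ask that it be affine or commutative. A commutative group is wound as soon as it contains no $\Ga$ over $K$. If $S$ is infinite, a smooth connected group with a N\'eron model is wound by \cite[Section 10.1, Propositions 3, 4 and 8]{BLR90}. The following converse was proposed.

\begin{conjecture}[{\cite[Section 10.3, Conjecture I]{BLR90}}] \label{conj}
Every commutative wound group over $K$ has a N\'eron model over $S$.
\end{conjecture}

This holds for local $S$ and for semi-abelian varieties (\cite[Chapter 10]{BLR90}), for groups of dimension one (Liu-Tong \cite[Section 7]{LT16}) and for Jacobians of geometrically reduced curves (Overkamp \cite{Ove24}).

Overkamp and Suzuki \cite[Theorem 1.2]{OS} proved the conjecture when the residue fields of $S$ are perfect, that is, when $[K:K^{p}]=p$. They disproved it when $S$ is infinite and $[K:K^{p}]=p^{r}$ with $2 \le r<\infty$, by a group $\nu(r)$ of dimension $p^{r}-1$. Overkamp \cite{Ove25} gave a second proof of these statements and further counterexamples, all of dimension at least $p^{r}-1$. This leaves open the dimension at which the conjecture starts to fail, the case $[K:K^{p}]=\infty$, and the case of non-commutative groups.

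\subsection{Main results}

For a closed point $s \in S$, the normalized valuation $v_{s}$ extends uniquely to $K^{1/p}$. For a finite-dimensional $K$-subspace $V \subset K^{1/p}$, set
\[
  \mu_{s}(V)=\dim_{k(s)}
  \frac{\{z \in V \mid v_{s}(z) \ge -1/p\}}{\{z \in V \mid v_{s}(z) \ge 0\}}.
\]
For $j=1,2$, set
\[
  \delta_{j}(S)=\min\{\dim V-1 \mid \mu_{s}(V) \ge j \text{ for infinitely many } s\},
\]
the minimum of the empty set being $\infty$. Our main result is the following.

\begin{theorem} \label{main} \mbox{}
\begin{enumerate}
\item The least dimension of a wound group over $K$ without a N\'eron model over $S$ is $\delta_{2}(S)$.
\item The least dimension of a wound group over $K$ that contains no non-trivial torus and has no quasi-compact N\'eron model over $S$ is $\delta_{1}(S)$.
\end{enumerate}
Each minimum, if finite, is attained by a commutative group killed by $p$.
\end{theorem}

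See Theorems \ref{existence} and \ref{nonexistence}. If $[K:K^{p}]=p^{r}$, then $\mu_{s}(K^{1/p})=p^{r-1}$ for every $s$. So the two statements of \cite{OS} recalled above are the cases $p^{r-1}=1$ and $p^{r-1} \ge 2$ of Statement (1). The size of the thresholds is as follows.

\begin{theorem} \label{values} \mbox{}
\begin{enumerate}
\item We have $\delta_{1}(S) \ge p-1$ and $\delta_{2}(S) \ge 2p-1$. Both are equalities if $S$ is a curve of finite type over an imperfect field.
\item If $S$ is infinite and $[K:K^{p}]=p^{r}$ with $2 \le r<\infty$, then
\[
  \delta_{1}(S) \le p^{r}-p^{r-1}, \qquad \delta_{2}(S) \le p^{r}-p^{r-1}+1.
\]
For every $p$ and every such $r$, there is an $S$ for which both are equalities.
\item We have $\delta_{2}(S)=\infty$ if and only if either $[K:K^{p}]=p$, or every finite subextension of $K^{1/p}/K$ has ramification index one at all but finitely many points of $S$.
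\end{enumerate}
\end{theorem}

Thus every wound group of dimension at most $2p-2$ has a N\'eron model, whatever the residue fields are. This cannot be improved. Over a curve, for any $p$-independent $a,b \in K$, the wound group of dimension $2p-1$ given by
\begin{equation} \label{example}
  x_{00}=\sum_{i=0}^{p-1} a^{i}(x_{i0}^{p}+b\,x_{i1}^{p})
\end{equation}
has no N\'eron model. We also obtain the complete list of bases for which the conjecture is true.

\begin{corollary} \label{bases}
Do not assume $S$ excellent. Then Conjecture \ref{conj} holds over $S$ if and only if $S$ is excellent and satisfies one of the two conditions in Theorem \ref{values} (3). In this case, non-commutative wound groups have N\'eron models as well.
\end{corollary}

The second condition does occur for infinite $S$ with imperfect residue fields (Remark \ref{infinite}).

Above the threshold, the method treats each group individually. A wound group $G$ has a unique maximal torus $T$, and $T$ is central. Let $G^{\flat}$ be the largest smooth connected central subgroup of $G/T$ killed by $p$.

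\begin{theorem} \label{reduction}
A wound group $G$ has a N\'eron model over $S$ if and only if $G^{\flat}$ does. If this is so and $T=1$, then all but finitely many of the geometric component groups of the N\'eron model of $G$ are abelian $p$-groups of order at most $p^{\dim G/(p-1)}$.
\end{theorem}

For $G^{\flat}$, Proposition \ref{linear} turns the question into linear algebra over the residue fields. The bound on component groups is optimal (Remark \ref{sharp}).

\subsection{Outline of proof}

A wound group without tori has a N\'eron model if and only if, at almost all $s$, its integral points have finite index among its local points (Section \ref{sec:local}).

A commutative wound group of dimension $d$ killed by $p$ can be written as $\{z \in V \mid \ell(z)=z^{p}\}$, where $\ell$ is linear and $K^{n} \subset V \subset (K^{1/p})^{n}$ with $\dim V=n+d$ (Section \ref{sec:ptorsion}). The coordinate projections of $V$ have dimension at most $d+1$, however large $n$ is. This is how $\delta_{j}(S)$ enters. At almost all $s$, every solution has valuation at least $-1/p$, and the index above can be read off from leading terms. This estimate extends the calculation for $\nu(r)$ in \cite[Section 8]{OS}. Our counterexamples in Section \ref{sec:non} are also modeled on $\nu(r)$.

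Two steps use an ultraproduct of the local rings of $S$, a standard device for obtaining uniformity (see \cite{Sch10}). One is the inequality behind the bound $2p-1$ (Section \ref{sec:subspaces}), an analogue of the classical finiteness of Weierstrass points (compare \cite{SV86}). The other is the passage from $G^{\flat}$ to $G$ (Section \ref{sec:devissage}). There, non-smooth kernels are handled by a theorem of Bouthier-\v{C}esnavi\v{c}ius-Scavia \cite{BCS25}. The thresholds are evaluated in Section \ref{sec:values}. We use neither relative perfection nor the duality theory of \cite{OS}.

\subsection{Conventions}

``Almost all $s$'' means all but finitely many closed points of $S$. We write $R_{s}$ for the completed strict henselization of $\Order_{S,s}$, with fraction field $K_{s}$, residue field $k_{s}$ and prime element $\pi$. An extension is \emph{ramified} at $s$ if its ramification index is greater than one. A group is \emph{torus-free} if it contains no non-trivial torus. For a $K$-group scheme $N$ of finite type, $N^{\natural}$ is the identity component of its largest smooth subgroup (\cite[Lemma C.4.1]{CGP15}).

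\section{Wound groups and local N\'eron models} \label{sec:local}

We begin with some standard structure theory.

\begin{proposition} \label{structure}
A wound group $G$ has a unique maximal torus $T$, which is central. The quotient $G/T$ is wound, torus-free and nilpotent. It is a successive extension of commutative torus-free wound groups.
\end{proposition}

\begin{proof}
Let $H$ be the largest smooth connected affine normal subgroup of $G$. The pseudo-abelian variety $G/H$ is commutative by \cite[Theorem 2.1]{Tot13}, hence torus-free and wound. Let $T \subset H$ be a maximal torus. For a cocharacter $\lambda$ of $T$ over $K^{\sep}$, the groups $U_{H}(\pm\lambda)$ are split unipotent, hence trivial, so $\lambda$ is central in $H$ (\cite[Propositions 2.1.8 and 2.1.10]{CGP15}). Thus $T$ is the only maximal torus and $H/T$ is unipotent. Being normal in the connected group $G$, the torus $T$ is central.

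A central extension of $\Ga$ by a split torus has a scheme-theoretic section preserving the identity. This section is a homomorphism, since units on $\Affine^{2}$ are constant. Hence $H/T$ is wound, and so is $G/T$. The filtration now comes from \cite[Corollary B.3.3]{CGP15}.

Over the algebraic closure, $G/T$ is still torus-free (\cite[Lemma C.4.4]{CGP15}). By Rosenlicht's decomposition (\cite[Theorem 5.1.1]{Bri17}), it is generated there by its center and a unipotent subgroup. So it is nilpotent.
\end{proof}

Spread a smooth connected $K$-group $G$ out to a smooth separated group scheme $\cG$ of finite type with connected fibers over a dense open subscheme of $S$. Define
\[
  \Lambda_{s}(G)=G(K_{s})/\cG(R_{s}).
\]
Two choices of $\cG$ give the same pointed set for almost all $s$. Calligraphic letters denote such spreadings-out, except that $\cN$ is reserved for N\'eron models. A smooth connected closed subgroup $G' \subset G$ gives an injection $\Lambda_{s}(G') \to \Lambda_{s}(G)$ for almost all $s$.

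\begin{proposition} \label{localglobal}
Let $G$ be a torus-free wound group.
\begin{enumerate}
\item The group $G$ has a quasi-compact N\'eron model over each $\Order_{S,s}$. Let $\cN(s)$ be its base change to $R_{s}$. The set $\Lambda_{s}(G)$ is finite if and only if the natural morphism $u \colon \cG_{R_{s}} \to \cN(s)^{0}$ is surjective, if and only if $u$ is an isomorphism. In this case, $\Lambda_{s}(G)$ is the component group of $\cN(s)$.
\item The group $G$ has a N\'eron model (resp.\ a quasi-compact N\'eron model) over $S$ if and only if $\Lambda_{s}(G)$ is finite (resp.\ trivial) for almost all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The existence follows from Proposition \ref{structure} and \cite[Section 10.2, Theorem 1 and Section 7.5, Proposition 1]{BLR90}. By \cite[Section 7.2, Theorem 1]{BLR90}, $\cN(s)$ is a N\'eron model over $R_{s}$, so $G(K_{s})=\cN(s)(R_{s})$.

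If $\Lambda_{s}(G)$ is finite, then finitely many translates of the image of $u$ contain all $k_{s}$-points of the special fiber. These points are dense, so $u$ is surjective. If $u$ is surjective, then it is quasi-finite and birational, hence an isomorphism by Zariski's main theorem. If $u$ is an isomorphism, then $\Lambda_{s}(G)$ is the component group, which is finite.

(2) By \cite[Section 10.1, Proposition 9]{BLR90}, the local N\'eron models come from a global one if and only if their identity components agree with $\cG$ for almost all $s$. (This gluing does not involve commutativity.) The global model is quasi-compact if and only if almost all of its fibers are connected.
\end{proof}

Tori do not affect existence:

\begin{proposition} \label{tori}
A wound group $G$ has a N\'eron model over $S$ if and only if $\bar{G}=G/T$ does.
\end{proposition}

\begin{proof}
Suppose that $\bar{G}$ has a N\'eron model $\bar{\cN}$. Let $K'/K$ be a finite Galois extension splitting $T$, and $S'$ the normalization of $S$ in $K'$. Let $\cN'$ be the N\'eron model of the torus $T'=\Res_{K'/K} T_{K'}$. The pushout $G'=(G \times T')/T$ is a $T'$-torsor over $\bar{G}$, and so is given by line bundles on $\bar{G}_{K'}$. These extend to the regular scheme $\bar{\cN} \times_{S} S'$, which is finite over $\bar{\cN}$. Hence $\bar{\cN}$ has an open covering $\{W_{i}\}$ such that the torsor is trivial over each $W_{i,K}$. The transition functions extend to morphisms $W_{i} \cap W_{j} \to \cN'$. The resulting $\cN'$-torsor over $\bar{\cN}$ is a N\'eron model of $G'$. The closed subgroup $G \subset G'$ then has a N\'eron model by \cite[Section 10.1, Proposition 4]{BLR90}.

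Conversely, suppose that $G$ has a N\'eron model $\cN$. For almost all $s$, we have $\cG_{R_{s}}=\cN^{0}_{R_{s}}$, and $T$ splits over $K_{s}$. Let $\eta$ be the generic point of the special fiber of $\bar{\cN}(s)^{0}$. Let $A$ be the strict henselization of the local ring at $\eta$, and $E=\Frac A$. Every component of the special fiber of $\cN_{R_{s}}$ meets an $R_{s}$-point, so
\[
  G(E)=\cN(A)=G(K_{s})\,\cG(A).
\]
By Hilbert's theorem 90, it follows that $\bar{G}(E)=\bar{G}(K_{s})\,\bar{\cG}(A)$. Applying this to the tautological $E$-point, we see that $\eta$ lies in a translate of the image of $\bar{\cG}_{R_{s}} \to \bar{\cN}(s)^{0}$. So this morphism is surjective, and Proposition \ref{localglobal} applies.
\end{proof}

\section{Subspaces of $K^{1/p}$ at almost all points} \label{sec:subspaces}

Let $V$ be a finite-dimensional $K$-subspace of $(K^{1/p})^{n}$. Define the valuation of a vector as the minimum of the valuations of its coordinates. Set
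\[
  V_{s}^{i}=\{z \in V \mid v_{s}(z) \ge i/p\}, \qquad
  \gr_{s}^{i}V=V_{s}^{i}/V_{s}^{i+1}, \qquad
  \mu_{s}(V)=\dim \gr_{s}^{-1}V.
\]
The dimension of $\gr_{s}^{i}V$ depends only on $i$ modulo $p$. An inclusion of subspaces induces injections on the $\gr_{s}^{i}$.

Choose a finite subextension $L$ of $K^{1/p}/K$ with $V \subset L^{n}$. By excellence, the normalization $\Order_{L}$ of $\Order_{S}$ in $L$ is coherent. Hence so is $V \cap \Order_{L}^{n}$, whose stalks are the $V_{s}^{0}$. Therefore any given basis of $V$ is a basis of $V_{s}^{0}$ for almost all $s$, and for every $s$ we have
\begin{equation} \label{sum}
  \sum_{i=0}^{p-1}\dim \gr_{s}^{i}V=\dim V.
\end{equation}
The ring $\Order_{L,s} \otimes R_{s}$ is the completed strict henselization of $\Order_{L,s}$. So $V \otimes K_{s}$ embeds in $(K_{s}^{1/p})^{n}$, and its valuation filtration is given by the $V_{s}^{i} \otimes R_{s}$.

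If $V$ is a vector space over a subextension of $K^{1/p}/K$ ramified at $s$, then multiplication by a prime element of that field identifies all the $\gr_{s}^{i}V$. In this case
\begin{equation} \label{ramified}
  \mu_{s}(V)=(\dim_{K}V)/p.
\end{equation}

Let $\cU$ be a non-principal ultrafilter on the set of closed points of $S$. Let $R^{\ast}$ and $F$ be the ultraproducts of the $R_{s}$ and of the $k_{s}$. The ring $R^{\ast}$ is a strictly henselian valuation ring. It contains $K$, since a non-zero element of $K$ is a unit at almost all $s$. If $X$ is a $K$-scheme of finite type with spreading-out $\mathcal{X}$, then $X(R^{\ast})$ and $X(\Frac R^{\ast})$ are the ultraproducts of the $\mathcal{X}(R_{s})$ and of the $X(K_{s})$. Isomorphisms $R_{s} \cong k_{s}[[\pi]]$ identify the $K$-algebra
\[
  R=R^{\ast}\Big/\bigcap_{m}\pi^{m}R^{\ast}
\]
with $F[[\pi]]$ as a ring. Its residue field $F$ may be inseparable over $K$. Nevertheless:

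\begin{proposition} \label{regular}
The ring $R$ is geometrically regular over $K$. In particular, $\Frac R$ is separable over $K$.
\end{proposition}

\begin{proof}
By \cite[Tag 07E5]{Sta}, it suffices to show that $B=R \otimes_{K} L$ is regular for every finite $L \subset K^{1/p}$. Let $\{e_{j}\}$ be a basis of $L$. It is a basis of $\Order_{L,s}$ for almost all $s$. For such $s$ and $\lambda_{j} \in R_{s}$, the relation $\sum \lambda_{j}^{p}e_{j}^{p} \in \pi^{p}R_{s}$ forces every $\lambda_{j}$ into $\pi R_{s}$.

The same implication then holds in $R$. It says that if $z \in B$ and $z^{p} \in \pi^{p}R$, then $z \in \pi B$. Hence the $p$-th power map $B \to R$ is injective, and $B$ is a domain with fraction field $B[1/\pi]$. An integral element of $B[1/\pi]$ has its $p$-th power in $R$, so it lies in $B$ by the same implication. Thus $B$ is normal of dimension one.
\end{proof}

The next inequality is the source of the bounds $p-1$ and $2p-1$.

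\begin{proposition} \label{monotone}
For almost all $s$, we have
\[
  \dim \gr_{s}^{0}V \ge \dim \gr_{s}^{1}V \ge \dots \ge \dim \gr_{s}^{p-1}V=\mu_{s}(V).
\]
\end{proposition}

\begin{proof}
Suppose that there are infinitely many exceptions, and choose $\cU$ containing the set of them. At an exceptional $s$, the field $L$ is ramified, since otherwise $\gr_{s}^{i}V=0$ for $0<i<p$. So the maximal ideal $I_{s}$ of $A_{s}=\Order_{L,s} \otimes k_{s}$ is principal, with $I_{s}^{p}=0 \ne I_{s}^{p-1}$. The $I_{s}$-adic filtration of $A_{s}^{n}$ induces on $V_{s}^{0} \otimes k_{s}$ a filtration with graded pieces $\gr_{s}^{i}V \otimes k_{s}$ for $0 \le i<p$.

Pass to the ultraproduct. The maximal ideal $I$ of $L \otimes_{K} F$ is principal, with $I^{p}=0 \ne I^{p-1}$. The graded pieces of the induced filtration on $V \otimes_{K} F$ violate one of the inequalities.

Write the $F$-subspace $I$ in reduced echelon form with respect to a $K$-basis of $L$. Let $E \subset F$ be generated over $K$ by the entries. Then $I=J \otimes_{E} F$, where $J$ is the maximal ideal of $L \otimes_{K} E$. By base change, $J/J^{2}$ is one-dimensional over the residue field, so $J$ has a generator $y$. Since $J \ne 0$, the finitely generated extension $E/K$ is not separable. Hence it has a non-zero $K$-derivation $\partial$, which we extend $L$-linearly to $L \otimes_{K} E$.

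We claim that $\partial J \not\subset J$. Otherwise, the derivative of each echelon basis vector would lie in $J$ and have zero pivot coordinates. It would therefore vanish, and $\partial$ would kill the generators of $E$.

Thus $\partial y$ is a unit. For $1 \le i \le p-1$, the map
\[
  \partial \colon J^{i}/J^{i+1} \to J^{i-1}/J^{i}, \qquad
  cy^{i} \mapsto i\,c\,(\partial y)\,y^{i-1},
\]
is then $E$-linear and injective. Since $\partial$ preserves $V \otimes_{K} E$, it embeds the $i$-th graded piece of this space into the $(i-1)$-st. So all the inequalities hold, a contradiction.
\end{proof}

\section{Existence of N\'eron models: groups killed by $p$} \label{sec:ptorsion}

Let $V \subset (K^{1/p})^{n}$ be as before, and let $\ell \colon V \to K^{n}$ be a surjective linear map. Let $\sigma \colon V \to K^{n}$ be the coordinatewise $p$-th power map. View $V$ as a vector group. In a basis $\{e_{j}\}$ of $V$, the formula $\sigma(\sum x_{j}e_{j})=\sum x_{j}^{p}\sigma(e_{j})$ makes $\sigma$ a morphism of group schemes. Define
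\[
  G(V,\ell)=\ker(\ell-\sigma \colon V \to \Ga^{n}).
\]
This group is smooth of dimension $\dim V-n$. It contains no $\Ga$ over $K^{\sep}$. Indeed, the leading coefficient of a non-constant polynomial solution would be killed by $\sigma$, whereas $\sigma$ is injective on $V \otimes K^{\sep}$.

\begin{proposition} \label{normalform}
Every commutative wound group $G$ killed by $p$ is isomorphic to some $G(V,\ell)$ with $K^{n} \subset V \subset (K^{1/p})^{n}$.
\end{proposition}

\begin{proof}
By a presentation of $G$, we mean finite-dimensional vector spaces $V$ and $U$, a surjective linear map $\ell \colon V \to U$ and a Frobenius-linear map $\sigma \colon V \to U$ such that $G \cong \ker(\ell-\sigma)$ as group schemes.

Presentations exist. By \cite[Section 10.2, Proposition 10]{BLR90}, $G$ is defined in a power of $\Ga$ by one equation
\[
  \sum_{j}c_{j}x_{j}=\sum_{j}\sum_{k=0}^{m}c_{jk}x_{j}^{p^{k+1}},
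\]
and some $c_{j}$ is non-zero by smoothness. Replace it by the system $x_{j,k+1}=x_{jk}^{p}$ for $0 \le k<m$, together with $\sum c_{j}x_{j0}=\sum c_{jk}x_{jk}^{p}$.

Take a presentation with $\dim V$ minimal. Then $\sigma(V)$ spans $U$. For if a non-zero linear form $w$ on $U$ killed $\sigma(V)$, then $\ker(w\ell)$ and $\ker w$ would give a smaller presentation.

Moreover, $\sigma$ is injective. Suppose that $\sigma(e)=0$ with $e \ne 0$. Since $G$ is wound, $\ell(e) \ne 0$. So $\ell-\sigma$ maps the line $\Ga e$ isomorphically onto $\Ga \ell(e)$. Then $V/Ke$ and $U/K\ell(e)$ give a smaller presentation.

Choose $e_{1},\dots,e_{n} \in V$ such that the $\sigma(e_{i})$ form a basis of $U$, and use this basis to identify $U$ with $K^{n}$. The map $z \mapsto \sigma(z)^{1/p}$ is a $K$-linear embedding of $V$ into $(K^{1/p})^{n}$. It sends the $e_{i}$ to the standard basis.
\end{proof}

We now compute $\Lambda_{s}$. For almost all $s$, we have $\ell(V_{s}^{0})=\Order_{S,s}^{n}$. For such $s$, set $D_{s}=\gr_{s}^{-1}V \otimes k_{s}$. Then $\ell$ and $\sigma$ induce maps
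\[
  \ell_{s},\ \sigma_{s} \colon D_{s} \to (\pi^{-1}R_{s}/R_{s})^{n}.
\]
The first is linear. The second is Frobenius-linear and injective. Let $D_{s}'$ be the largest subspace $D \subset D_{s}$ with $\sigma_{s}(D) \subset \ell_{s}(D)$. It is obtained from $D_{s}$ by iterating $D \mapsto D \cap \sigma_{s}^{-1}(\ell_{s}(D))$ at most $\mu_{s}(V)$ times.

\begin{proposition} \label{linear}
Assume that $G=G(V,\ell)$ is connected. For almost all $s$, we have
\[
  \Lambda_{s}(G) \cong \{z \in D_{s} \mid \ell_{s}(z)=\sigma_{s}(z)\}.
\]
This group is finite if and only if $\ell_{s}$ is injective on $D_{s}'$, and its order is then at most $p^{\mu_{s}(V)}$. In particular, $G$ has a N\'eron model if and only if $D_{s}' \cap \ker \ell_{s}=0$ for almost all $s$.
\end{proposition}

\begin{proof}
Set $M=V_{s}^{0} \otimes R_{s}$. For almost all $s$, the model $\cG_{R_{s}}$ is the kernel of the smooth surjection $\ell-\sigma$ from the vector group of $M$ to $\Ga^{n}$.

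Let $z \in G(K_{s})$ have valuation $-i/p<0$. Then $\sigma(z)$ has valuation $-i$. On the other hand, $\pi^{\lceil i/p \rceil}z \in M$, so $\ell(z)$ has valuation at least $-\lceil i/p \rceil$. Hence $i \le \lceil i/p \rceil$, which forces $i=1$. This gives an injection from $\Lambda_{s}(G)$ to the right-hand side.

The map $\ell-\sigma \colon M \to R_{s}^{n}$ is surjective, since $R_{s}$ is strictly henselian. So any lift of an element of the right-hand side can be corrected by an element of $M$ to a point of $G(K_{s})$. This proves the formula.

The span of the solutions is contained in $D_{s}'$. Thus $\Lambda_{s}(G)$ is the group of $k_{s}$-points of the kernel of $\ell_{s}-\sigma_{s} \colon D_{s}' \to \ell_{s}(D_{s}')$. This kernel is smooth of dimension $\dim(D_{s}' \cap \ker \ell_{s})$. As $k_{s}$ is separably closed, the finiteness criterion follows. In the finite case, the solutions are the fixed vectors of the Frobenius-linear endomorphism $\ell_{s}^{-1}\sigma_{s}$ of $D_{s}'$, and there are at most $p^{\dim D_{s}'}$ of them. The last statement follows from Proposition \ref{localglobal}.
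\end{proof}

Combining this with the normal form, we get:

\begin{proposition} \label{small}
Let $G$ be a commutative wound group of dimension $d$ killed by $p$. The following hold for almost all $s$.
\begin{enumerate}
\item If $d<\delta_{2}(S)$, then $\Lambda_{s}(G)$ is finite.
\item If $d<\delta_{1}(S)$, then $\Lambda_{s}(G)=0$.
\item If $\Lambda_{s}(G)$ is finite, then its order is at most $p^{d/(p-1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $G=G(V,\ell)$ as in Proposition \ref{normalform}. Let $V(i) \subset K^{1/p}$ be the image of $V$ under the $i$-th projection. Since $\dim V/K^{n}=d$, we have $\dim V(i) \le d+1$. The inclusion $V \subset \bigoplus V(i)$ embeds $D_{s}$ into $\bigoplus D_{s}(i)$, where $D_{s}(i)=\gr_{s}^{-1}V(i) \otimes k_{s}$.

(1) For almost all $s$, each $D_{s}(i)$ has dimension at most one. The map $\sigma_{s}$ is the restriction of a direct sum of injective Frobenius-linear maps on the $D_{s}(i)$. In coordinates on the non-zero summands, this direct sum is $(y_{i}) \mapsto (u_{i}y_{i}^{p})$ with all $u_{i} \ne 0$. Hence $\sigma_{s}$ takes linearly independent vectors to linearly independent vectors. The inclusion $\sigma_{s}(D_{s}') \subset \ell_{s}(D_{s}')$ now gives $\dim \ell_{s}(D_{s}') \ge \dim D_{s}'$. So $\ell_{s}$ is injective on $D_{s}'$.

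(2) For almost all $s$, all the $D_{s}(i)$ vanish.

(3) Since $K^{n} \subset V$, we have $\dim \gr_{s}^{0}V \ge n$. By \eqref{sum} and Proposition \ref{monotone}, we get $n+d \ge n+(p-1)\mu_{s}(V)$ for almost all $s$.
\end{proof}

\section{Existence of N\'eron models: d\'evissage} \label{sec:devissage}

In the next three propositions, $G$ is a torus-free wound group. We first need a valuative property.

\begin{proposition} \label{valuative}
Let $O$ be a valuation ring containing $K$ whose residue field is separable over $K$. Then $G(O)=G(\Frac O)$.
\end{proposition}

\begin{proof}
The strict henselization $O^{sh}$ is a valuation ring with $O^{sh} \cap \Frac O=O$. So we may assume that $O$ is strictly henselian, and then it contains $K^{\sep}$. Smooth surjections are now surjective on $O$-points. Hence the statement is stable under extensions, and by Proposition \ref{structure} we may assume $G$ commutative.

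By \cite[Section 10.2, Theorem 7]{BLR90}, a connected commutative algebraic group containing neither $\Ga$ nor $\Gm$ has a compactification with no rational point on the boundary. Apply this over $K^{\sep}$. A point of $G(\Frac O)$ extends to an $O$-point of the compactification. If the closed point mapped to the boundary, the closure of its image would be a geometrically reduced subvariety of the boundary. Such a variety has a $K^{\sep}$-point, a contradiction.
\end{proof}

We will use the following case of \cite[Theorem 1.1.1]{BCS25}; see the paragraph after that theorem for the hypothesis on the group. \emph{Let $N$ be a normal subgroup scheme of a smooth algebraic group over $K$, and $R$ a geometrically regular local $K$-algebra. Then every generically trivial $N$-torsor over $R$ is trivial.} It yields a left exactness property of $\Lambda_{s}$.

\begin{proposition} \label{exact}
Let $N \subset G$ be a closed normal subgroup scheme and $Q=G/N$. For almost all $s$, every element of $G(K_{s})$ whose image lies in $\mathcal{Q}(R_{s})$ belongs to $N^{\natural}(K_{s})\,\cG(R_{s})$.
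\end{proposition}

\begin{proof}
Otherwise, choose counterexamples $g_{s}$ for an infinite set of $s$, and a non-principal ultrafilter $\cU$ containing this set. We use the notation of Section \ref{sec:subspaces}. The ring $O=R^{\ast}[1/\pi]$ is the localization of $R^{\ast}$ at $\bigcap \pi^{m}R^{\ast}$. It is a henselian valuation ring (\cite[Corollary 4.1.4]{EP05}) with residue field $E=\Frac R$, and $R^{\ast}$ is the inverse image of $R$ in $O$.

By Propositions \ref{regular} and \ref{valuative}, the point $g=(g_{s})$ lies in $G(O)$. Its reduction $\bar{g} \in G(E)$ maps to a point of $Q(R)$. The pullback of $G \to Q$ along this point is a generically trivial $N$-torsor over $R$, hence trivial. Thus $\bar{g} \in N(E)\,G(R)$. Since $E/K$ is separable and $K^{\sep} \subset R$, we have $N(E)=N^{\natural}(E)\,N(K^{\sep})$. So $\bar{g} \in \bar{h}\,G(R)$ for some $\bar{h} \in N^{\natural}(E)$.

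By smoothness, $\bar{h}$ lifts to a point $h \in N^{\natural}(O)$. The point $h^{-1}g \in G(O)$ reduces into $G(R)$. Taking coordinates in an affine open subset that contains this $R$-point, we see that $h^{-1}g \in G(R^{\ast})$. This contradicts the choice of the $g_{s}$.
\end{proof}

Now we can pass from $G^{\flat}$ to $G$.

\begin{proposition} \label{center}
If $\Lambda_{s}(G^{\flat})$ is finite for almost all $s$, then for almost all $s$, the set $\Lambda_{s}(G)$ is an abelian $p$-group of order at most $p^{\dim G/(p-1)}$. If $\Lambda_{s}(G^{\flat})$ is trivial for almost all $s$, then so is $\Lambda_{s}(G)$.
\end{proposition}

\begin{proof}
All assertions below are for almost all $s$. Let $Z$ be the scheme-theoretic center of $G$, and $C=Z^{\natural}$.

We first treat $C$. For large $i$, multiplication by $p$ is surjective on $p^{i}C$. This group is then semi-abelian and torus-free, so it is an abelian variety and $\Lambda_{s}(p^{i}C)=0$. Set $C_{i}=((p^{i}C)[p])^{\natural}$. It is a subgroup of $C_{0}=G^{\flat}$ of dimension at most $\dim p^{i}C-\dim p^{i+1}C$. By Proposition \ref{exact}, the sequence
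\[
  0 \to \Lambda_{s}(C_{i}) \to \Lambda_{s}(p^{i}C) \stackrel{p}{\to} \Lambda_{s}(p^{i+1}C)
\]
is exact. Its first term lies in $\Lambda_{s}(G^{\flat})$, so it is finite. By Proposition \ref{small} (3), $\Lambda_{s}(C)$ is therefore a $p$-group of order at most $p^{\dim C/(p-1)}$. It is trivial if $\Lambda_{s}(G^{\flat})$ is.

It remains to prove that $G(K_{s})=C(K_{s})\,\cG(R_{s})$. Let $G_{0}=G$ and $G_{i+1}=[G,G_{i}]$. These groups are smooth and connected, and they are trivial for large $i$ by Proposition \ref{structure}. We show by descending induction that
\[
  G_{i}(K_{s}) \subset C(K_{s})\,\cG(R_{s}).
\]
Assume this for $i+1$. Then $\Lambda_{s}(G_{i+1})$ is finite. By Proposition \ref{localglobal}, $\cG_{i+1,R_{s}}$ is the identity component of the N\'eron model of $G_{i+1}$ over $R_{s}$.

Let $f \in G_{i}(K_{s})$. The morphism $g \mapsto fgf^{-1}g^{-1}$ extends to a morphism from $\cG_{R_{s}}$ to this N\'eron model. It preserves the identity, so it lands in $\cG_{i+1,R_{s}} \subset \cG_{R_{s}}$. The same applies to $f^{-1}$. Hence conjugation by $f$ extends to an automorphism of $\cG_{R_{s}}$.

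Let $\mathcal{I}$ be the ideal of the identity section of $\cG$. For a fixed large $m$, conjugation embeds $Q=G/Z$ as a closed subgroup of the generic fiber of $\GL(\Order_{\cG}/\mathcal{I}^{m})$ (\cite[Proposition 3.1.6]{Bri17}). This closed immersion spreads out. Since $f$ acts by an integral automorphism, its image lies in $\mathcal{Q}(R_{s})$. Proposition \ref{exact} gives $f \in C(K_{s})\,\cG(R_{s})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By Proposition \ref{tori}, we may assume $T=1$. We have $\Lambda_{s}(G^{\flat}) \subset \Lambda_{s}(G)$ for almost all $s$. Now apply Propositions \ref{localglobal} and \ref{center}.
\end{proof}

This gives one half of Theorem \ref{main}, in a stronger form.

\begin{theorem} \label{existence}
Let $G$ be a wound group. If $\dim G^{\flat}<\delta_{2}(S)$, then $G$ has a N\'eron model over $S$. If $G$ is torus-free and $\dim G^{\flat}<\delta_{1}(S)$, then it has a quasi-compact N\'eron model over $S$.
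\end{theorem}

\begin{proof}
Apply Proposition \ref{small} to $G^{\flat}$ and Proposition \ref{center} to $G/T$. Conclude by Propositions \ref{localglobal} and \ref{tori}.
\end{proof}

\section{Non-existence of N\'eron models} \label{sec:non}

Here is the other half of Theorem \ref{main}.

\begin{theorem} \label{nonexistence}
Let $j \in \{1,2\}$. Let $V \subset K^{1/p}$ be a finite-dimensional subspace with $\mu_{s}(V) \ge j$ for infinitely many $s$. Then there is a non-zero linear form $\ell$ on $V$ such that $G(V,\ell)$ is a wound group of dimension $\dim V-1$ with no quasi-compact N\'eron model and, if $j=2$, with no N\'eron model at all.
\end{theorem}

\begin{proof}
By Proposition \ref{monotone}, $\dim V \ge 2$. Let $\ell$ be any non-zero linear form on $V$. Over the algebraic closure, $G(V,\ell)$ is defined by $\ell=w^{p}$, where $w$ is the linear extension of the inclusion $V \subset K^{1/p}$. Since $w$ is injective on $V$ and $\ell$ is not, these two linear forms are independent. So $G(V,\ell)$ is connected. It is wound, as we saw at the beginning of Section \ref{sec:ptorsion}.

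Fix a basis of $V$. For almost all $s$, it is a basis of $V_{s}^{0}$, and $D_{s}$ is a subspace of $(\pi^{-1}V_{s}^{0}/V_{s}^{0}) \otimes k_{s}$. If $D_{s} \ne 0$, then one of the coordinate forms is non-zero on it. Hence we can choose a coordinate form $\ell$ such that $\dim D_{s} \ge j$ and $\ell_{s} \ne 0$ for infinitely many $s$.

Apply Proposition \ref{linear} at these points, discarding finitely many. If $\dim D_{s} \ge 2$, the equation $\ell_{s}=\sigma_{s}$ defines a smooth group of positive dimension, so $\Lambda_{s}(G(V,\ell))$ is infinite. If $\dim D_{s}=1$, the equation reads $cz=c'z^{p}$ with $c,c' \ne 0$, so $\Lambda_{s}(G(V,\ell))$ has order $p$. The theorem follows from Proposition \ref{localglobal}.
\end{proof}

\section{Values of the thresholds} \label{sec:values}

We prove Theorem \ref{values} and Corollary \ref{bases}. We start with the lower bounds.

\begin{proof}[Proof of Theorem \ref{values} (1)]
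By \eqref{sum} and Proposition \ref{monotone}, we have $\dim V \ge p\,\mu_{s}(V)$ for almost all $s$. So $\delta_{j}(S) \ge jp-1$.

Let $S$ be a curve over a field $k$, let $a \in K \setminus K^{p}$ and set $L=K(a^{1/p})$. We claim that $L$ is ramified at infinitely many points. Let $U \subset S$ be any dense affine open subscheme on which $a$ is a unit and $\Order_{L}=\Order_{S}[a^{1/p}]$. Choose $z \in \Order(U)$ with a pole at each boundary point of the regular compactification of $U$. After replacing $z$ by a high power, $z^{p}-a$ also has a pole at each boundary point. It therefore has a zero $s \in U$. The ring $\Order_{L} \otimes k(s)$ is not reduced, so $L$ is ramified at $s$. Since $U$ can be taken arbitrarily small, the claim follows.

By \eqref{ramified}, $\mu_{s}(L)=1$ at these points, so $\delta_{1}(S)=p-1$. If $k$ is imperfect, then $[K:K^{p}] \ge p^{2}$ and there exists $b \in K \setminus K^{p}(a)$. The space $V=L \oplus Lb^{1/p}$ has dimension $2p$, and $\mu_{s}(V)=2$ at the same points. So $\delta_{2}(S)=2p-1$.
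\end{proof}

\begin{remark} \label{sharp}
At the points $s$ just found, $a^{1/p}-z$ is a prime element of $L$ and $z$ is a unit. So $\pi^{-1}(a^{1/p}-z)^{p-1}$ lies in $V_{s}^{-1}$. Its coefficient of $1$ in the basis $\{a^{i/p}b^{j/p}\}$ is $\pi^{-1}z^{p-1}$, which has a pole. Hence we may take this coefficient as $\ell$ in Theorem \ref{nonexistence}, which gives the example \eqref{example}.

Likewise, $G(L,\ell)$ has dimension $p-1$ and a N\'eron model with infinitely many component groups of order $p$. This is Oesterl\'e's example (\cite[Section 10.1, Example 11]{BLR90}). Its powers attain the bound in Theorem \ref{reduction}.
\end{remark}

For the upper bounds to be attained, the points of $S$ have to be in general position. We use the following transversality statement.

\begin{proposition} \label{general}
Let $k$ be a field with $[k:k^{p}]=m<\infty$ and $K=k(t)$. Identify $k$ with the set of $k^{p}$-points of $\Res_{k/k^{p}}\Affine^{1} \cong \Affine^{m}_{k^{p}}$. Let $Y \subset K^{1/p}$ be a subspace of dimension $N \le m$. Then there is a dense open subscheme $W_{Y} \subset \Affine^{m}_{k^{p}}$ such that for all $c \in W_{Y}(k^{p})$, we have $\dim \gr^{0}Y=N$ at the point $t=c$.
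\end{proposition}

\begin{proof}
Choose a basis $f_{1}^{1/p},\dots,f_{N}^{1/p}$ of $Y$ with $f_{j} \in k[t]$. For a non-zero $\lambda \in (k^{p})^{N}$, set $f_{\lambda}=\sum \lambda_{j}f_{j}$. We have to arrange that no $f_{\lambda}$ vanishes at $c$.

For all but finitely many $c$, our basis is a basis of $Y^{0}$ at $t=c$. Then every $f_{\lambda}$ has order less than $p$ at $c$. If this order is $i \ge 1$, then $c$ is a simple root of the derivative $f_{\lambda}^{(i-1)}$.

The pairs $(\lambda,c)$ such that $c$ is a simple root of $f_{\lambda}^{(i-1)}$ form a subscheme of $\Proj^{N-1}_{k} \times \Affine^{1}$ that is \'etale over $\Proj^{N-1}_{k}$. Its Weil restriction along $\Proj^{N-1}_{k} \to \Proj^{N-1}_{k^{p}}$ is \'etale of finite type over $\Proj^{N-1}_{k^{p}}$ (\cite[Section 7.6, Proposition 5]{BLR90}). It thus has dimension less than $m$, and its image in $\Affine^{m}_{k^{p}}$ is not dense. Remove the closures of these images for $1 \le i<p$, together with the finitely many points excluded above.
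\end{proof}

\begin{proof}[Proof of Theorem \ref{values} (2)]
Set $m=p^{r-1} \ge 2$. The field $K^{1/p}$ is ramified at every $s$, so all the $\gr_{s}^{i}K^{1/p}$ have dimension $m$. By \eqref{sum}, every subspace $V$ satisfies $\mu_{s}(V) \ge \dim V-(p^{r}-m)$. Hence $\delta_{j}(S) \le p^{r}-m+j-1$.

Now let $k=\F_{p}(u_{1},\dots,u_{r-1})$ and $K=k(t)$. Enumerate the subspaces of $K^{1/p}$ of dimension at most $m$ as $Y_{1},Y_{2},\dots$. Since $k^{p}$ is infinite, we can choose distinct $c_{n} \in k$ with $c_{n} \in W_{Y_{1}} \cap \dots \cap W_{Y_{n}}$. Let $S$ be the spectrum of the localization of $k[t]$ whose maximal ideals are the $(t-c_{n})$. It is excellent and infinite. For every $Y$ of dimension at most $m$, we have $\dim \gr_{s}^{0}Y=\dim Y$ for almost all $s \in S$.

Fix a non-zero $K$-linear form $\tau$ on $K^{1/p}$. The pairing $(x,y) \mapsto \tau(xy)$ is non-degenerate. For almost all $s$, it therefore induces a perfect pairing on $A=\Order_{S,s}^{1/p} \otimes k(s)$. If $I$ is the maximal ideal of $A$, then $(I^{p-1})^{\perp}=I$.

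Let $V \subset K^{1/p}$ have dimension $p^{r}-m+j-1$. Then $Y=V^{\perp}$ has dimension $m-j+1$. The images $\bar{V}$ and $\bar{Y}$ of $V_{s}^{0}$ and $Y_{s}^{0}$ in $A$ are orthogonal complements of each other. So for almost all $s$,
\[
  \mu_{s}(V)=\dim(\bar{V} \cap I^{p-1})=\dim A/(\bar{Y}+I)=m-\dim \gr_{s}^{0}Y=j-1.
\]
Every smaller subspace lies in such a $V$. Hence $\delta_{j}(S)=p^{r}-m+j-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values} (3)]
If $[K:K^{p}]=p$, then $\mu_{s}(V) \le \mu_{s}(K^{1/p})=1$ for all $V$ and $s$. Under the second condition, every $V$ has $\mu_{s}(V)=0$ for almost all $s$.

If neither condition holds, some finite $L \subset K^{1/p}$ is ramified at infinitely many points. We may enlarge it so that $[L:K] \ge p^{2}$. By \eqref{ramified}, $\mu_{s}(L) \ge p \ge 2$ at these points.
\end{proof}

\begin{remark} \label{infinite}
Let $k=\F_{p}(u_{1},u_{2},\dots)$. Let $S$ be the spectrum of the localization of $k[t]$ whose maximal ideals are the $(t-u_{n})$. The elements $t,u_{1},\dots,u_{m}$ remain $p$-independent in the residue field at $t=u_{n}$ for all $n>m$. So the second condition of Theorem \ref{values} (3) holds. Thus the hypothesis $[K:K^{p}]<\infty$ cannot be removed from \cite[Theorem 1.2 (2)]{OS}.
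\end{remark}

\begin{proof}[Proof of Corollary \ref{bases}]
By Theorems \ref{main} and \ref{values} (3), it only remains to show that the conjecture forces $S$ to be excellent. For a finite extension $L/K$, the group $\Res_{L/K}\Gm$ is wound, so it has a N\'eron model $\cN$. By \cite[Section 10.2, Theorem 2]{BLR90}, it contains no $\Ga$ over any $K_{s}$. Hence $L \otimes_{K} K_{s}$ is reduced. As $L$ is arbitrary, $K_{s}/K$ is separable, and the local rings of $S$ are excellent.

It follows that $\Order_{L,s}$ is finite over $\Order_{S,s}$, and that $\Res_{\Order_{L,s}/\Order_{S,s}}\Gm$ is the identity component of the local N\'eron model. So the Lie algebra of $\cN$ is a coherent subsheaf of $L$ with stalks $\Order_{L,s}$. Thus the normalization of $S$ in every finite extension of $K$ is finite, and $S$ is excellent.
\end{proof}

\begin{thebibliography}{CGP15}

\bibitem[B\v{C}S25]{BCS25}
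A. Bouthier, K. \v{C}esnavi\v{c}ius and F. Scavia,
\emph{Generically trivial torsors under constant groups},
arXiv:2505.00505.

\bibitem[BLR90]{BLR90}
S. Bosch, W. L\"utkebohmert and M. Raynaud,
\emph{N\'eron models},
Ergeb. Math. Grenzgeb. (3) 21, Springer, 1990.

\bibitem[Bri17]{Bri17}
M. Brion,
\emph{Some structure theorems for algebraic groups},
Proc. Sympos. Pure Math. 94, Amer. Math. Soc., 2017, 53--126.

\bibitem[CGP15]{CGP15}
B. Conrad, O. Gabber and G. Prasad,
\emph{Pseudo-reductive groups},
second edition, Cambridge University Press, 2015.

\bibitem[EP05]{EP05}
A. J. Engler and A. Prestel,
\emph{Valued fields},
Springer, 2005.

\bibitem[LT16]{LT16}
Q. Liu and J. Tong,
\emph{N\'eron models of algebraic curves},
Trans. Amer. Math. Soc. 368 (2016), 7019--7043.

\bibitem[OS]{OS}
O. Overkamp and T. Suzuki,
\emph{Existence of global N\'eron models beyond semi-abelian varieties},
arXiv:2310.14567.

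\bibitem[Ove24]{Ove24}
O. Overkamp,
\emph{On Jacobians of geometrically reduced curves and their N\'eron models},
arXiv:2110.00545.

\bibitem[Ove25]{Ove25}
O. Overkamp,
\emph{On Bosch-L\"utkebohmert-Raynaud's Conjecture I},
arXiv:2409.13599.

\bibitem[Sch10]{Sch10}
H. Schoutens,
\emph{The use of ultraproducts in commutative algebra},
Lecture Notes in Math. 1999, Springer, 2010.

\bibitem[Sta]{Sta}
The Stacks Project Authors,
\emph{The Stacks Project}.

\bibitem[SV86]{SV86}
K.-O. St\"ohr and J. F. Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. (3) 52 (1986), 1--19.

\end{thebibliography}

\end{document}
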